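\documentclass[12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sorting and Grading: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bizzotto and Vigier show that a welfare-maximizing school system has at most two tiers, with tough grading in the lower tier and lenient grading in the upper one. I give a short, self-contained proof. After a change of variable, the limit that moral hazard places on a school's effort is linear in its students' abilities. The theorem follows by averaging this constraint and reading off the case of equality. The same argument needs a weaker assumption on the cost of effort than the original, and it also covers the case in which students choose their schools and pay fees.
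\end{abstract}

\section{Introduction}

Whether to separate students by ability and how strictly to grade them are often treated as distinct questions. \citet{BV} show that the answers are linked. In their model, students work in order to impress employers, who see only a school and a grade. Their main theorem says that a planner should either mix all students or split them at an ability cutoff. If she splits them, those below the cutoff should face a tough grading rule and those above it a lenient one.

This paper proves that theorem in two steps.
\begin{itemize}
\item The first step concerns a single school. Let $e$ be its equilibrium effort and $x$ the expected share of its students who become productive. For an explicit convex function $h$, the same for all schools and all grading rules,
\[
h(e)\le \max\{x,\,1-x\}.
\]
The lenient rule gives $h(e)=x$, the tough rule gives $h(e)=1-x$, and every other rule leaves slack.
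\item The second step is to average. Both $x$ and $1-x$ are linear in ability and effort, so the bound can be averaged over the schools with $x$ above one half, and over those with $x$ below. This shows that any system is weakly dominated by one with at most two schools. For an optimal system the comparison holds with equality, and the conditions for equality are the conclusions of the theorem.
\end{itemize}

Section \ref{sec:model} recalls the model. Sections \ref{sec:effort} and \ref{sec:main} carry out the two steps and together contain the whole proof. Section \ref{sec:IC} applies the argument to self-selection with fees, and Section \ref{sec:conc} concludes.

\paragraph{Related Literature.}
The model and both theorems below are due to \citet{BV}; they are Theorems 1 and 3 of that paper.\footnote{Numbering refers to the February 2024 version, arXiv:2208.10894.} I know of no other proof of either. The original proof of the main theorem rests on a lemma and three propositions. These describe the implicitly defined equilibrium effort: it is unique, it is maximized by one of two grading rules, it is monotone in average ability under those rules, and it is concave in average ability under every rule. They rest in turn on monotonicity and curvature properties of the return to effort, in the grading rule and in employers' prior. Three separate perturbations (changing a rule, merging two schools, swapping two students) then give the result. The economic forces in my proof are the ones those perturbations identify, and I use the concavity of welfare in effort as the authors do. What is new is the linear bound. With it, the three propositions and the properties behind them are not needed, and the three perturbations become a single comparison.

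For the theorem with fees, \citet{BV} use two further lemmas and a six-step construction, written out for one of three cases. I borrow its last step, raising the cutoff until efforts are equal. The linear bound replaces the rest and treats all cases at once.

The bound comes from writing the return to effort in terms of a noise-to-signal ratio. Expressions of this kind are familiar from the career concerns model of \citet{Holmstrom}; see also \citet{DJT}. That the product of the two regression slopes in a $2\times2$ table is the squared correlation is classical; see, e.g., \citet{Powers}. No result from these papers is used.

\section{Model}\label{sec:model}

The setting is that of \citet{BV}. Fix $\alpha,b\in(0,1)$. Each of $m$ students has a \emph{type} $\theta_j\in(0,\alpha)$ and chooses an \emph{effort} $e\in[0,1-\alpha]$. His \emph{productive value} is then $1$ with probability $\theta_j+e$, and $0$ otherwise. Effort costs $c(e)$, where $c'(0)=0$, $c''>0$, $c'''\ge0$ and $c'(1-\alpha)>1$.

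A \emph{grading rule} is a pair $G=(g^0,g^1)\in[0,1]^2$ with $0<g^1-g^0\le b$. Under $G$, a student of productive value $i$ passes with probability $g^i$ and otherwise fails. The \emph{lenient} rule is $G_\star:=(1-b,1)$ and the \emph{tough} rule is $G^\star:=(0,b)$.

A \emph{school system} $\Sigma$ partitions the students into non-empty schools and gives each school $s$ a grading rule $G_s$. School $s$ has size $m_s$ and average type $\bar\theta_s$. Employers know $\bar\theta_s$ and $G_s$, but of an individual student they see only the school and the grade. They pay him the posterior probability that his productive value is $1$. Students maximize expected wage minus cost. An \emph{equilibrium effort} of a school is an effort that is optimal for its students when employers expect it of them.

Lemma \ref{lem} shows that each school $s$ has exactly one equilibrium effort $e_s$. Welfare is
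\[
W(\Sigma):=\sum_j\theta_j+\sum_s m_s\,w(e_s),\qquad\text{where } w(e):=e-c(e).
\]
Let $e^\circ\in(0,1-\alpha)$ solve $c'(e^\circ)=1$. On $[0,e^\circ]$, the function $w$ is strictly increasing and strictly concave.

\section{Equilibrium Effort}\label{sec:effort}

For $e\in[0,e^\circ)$, define
\[
h(e):=\frac{1-b}{b}\cdot\frac{c'(e)}{1-c'(e)}.
\]
This function rises strictly and continuously from $0$ to $\infty$. It is convex, being an increasing convex function of the convex function $c'$.

\begin{lemma}\label{lem}
A school with average type $\bar\theta$ and grading rule $G$ has a unique equilibrium effort $\xi(\bar\theta,G)$, which lies in $(0,e^\circ)$. Moreover:
\begin{enumerate}[(i)]
\item If $e=\xi(\bar\theta,G)$ and $x=\bar\theta+e$, then $h(e)=x$ for $G=G_\star$, $h(e)=1-x$ for $G=G^\star$, and $h(e)<\max\{x,1-x\}$ for every other $G$.
\item If $h(e)\le\bar\theta+e$, then $e\le\xi(\bar\theta,G_\star)$. If $h(e)\le1-\bar\theta-e$, then $e\le\xi(\bar\theta,G^\star)$.
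\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in(0,1)$ be employers' prior, that is, $\bar\theta$ plus the effort they expect. Put $d:=g^1-g^0$, and let $p:=g^0+dx$ be the probability they assign to a pass. Effort raises the chance of passing at rate $d$, so by Bayes' rule its marginal return is
\[
B=d\left(\frac{xg^1}{p}-\frac{x(1-g^1)}{1-p}\right)=\frac{d^2x(1-x)}{p(1-p)}.
\]
The law of total variance, applied to the grade, reads
\[
p(1-p)=d^2x(1-x)+(1-x)\,g^0(1-g^0)+x\,g^1(1-g^1).
\]
Hence
\[
\frac1B-1=\frac{1-b}{b}\left(\frac{a_0}{x}+\frac{a_1}{1-x}\right),
\qquad\text{where } a_i:=\frac{b}{1-b}\cdot\frac{g^i(1-g^i)}{d^2}\ge0.
\]
We have $(a_0,a_1)=(1,0)$ for $G_\star$ and $(a_0,a_1)=(0,1)$ for $G^\star$. Every other rule has $d<b$ or $g^0(1-g^1)>0$, and so
\[
a_0+a_1=\frac{b}{1-b}\left(\frac{1-d}{d}+\frac{2g^0(1-g^1)}{d^2}\right)>1.
\]
In all cases $0<B<1$, so a student's best reply is the solution of $c'(e)=B$, which lies in $(0,e^\circ)$. Thus $e$ is an equilibrium effort if and only if
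\begin{equation}\label{eq:eq}
h(e)\left(\frac{a_0}{\bar\theta+e}+\frac{a_1}{1-\bar\theta-e}\right)=1.
\end{equation}
The left side runs continuously from $0$ to $\infty$ on $[0,e^\circ)$. It is strictly increasing, because so are $\frac{h(e)}{1-\bar\theta-e}$ and $\frac{h(e)}{\bar\theta+e}=\frac{h(e)}{e}\cdot\frac{e}{\bar\theta+e}$; here $h(e)/e$ is non-decreasing since $h$ is convex and $h(0)=0$. This gives existence, uniqueness and (ii). Part (i) follows from \eqref{eq:eq}, as the bracket is at least $(a_0+a_1)/\max\{x,1-x\}$.
\end{proof}

To interpret the lemma, note that $B$ is the share of the variance in grades that productive value explains. The weights $a_0$ and $a_1$ measure the noise in the grades of unproductive and of productive students, and they must sum to at least one. The best a school can do is to keep the sum at one and put all the noise on the smaller of the two groups. The lenient rule puts it on unproductive students, and the tough rule on productive ones.

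\section{Socially Optimal School Systems}\label{sec:main}

A system is \emph{socially optimal} if no system has greater welfare. It has a \emph{single-tier structure} if all its schools have the same average type. It has a \emph{two-tier structure} if the schools' average types take exactly two values, and no student in a school with the lower value (the bottom tier) has a higher type than any student in a school with the higher value (the top tier).

\begin{theorem}[Bizzotto and Vigier]\label{thm:main}
A socially optimal school system that does not have a single-tier structure has a two-tier structure, with $G^\star$ used throughout the bottom tier and $G_\star$ throughout the top tier.
\end{theorem}

\begin{proof}
Take any system $\Sigma$ and write $x_s:=\bar\theta_s+e_s$. Call school $s$ \emph{strong} if $x_s>\frac12$, or if $x_s=\frac12$ and $G_s=G_\star$. Call it \emph{weak} otherwise. By Lemma \ref{lem}(i),
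\begin{equation}\label{eq:bound}
\begin{aligned}
h(e_s)&\le x_s &&\text{if $s$ is strong, with equality only if } G_s=G_\star,\\
h(e_s)&\le 1-x_s &&\text{if $s$ is weak, with equality only if } G_s=G^\star.
\end{aligned}
\end{equation}
Let $H$ and $L$ be the sets of students in strong and in weak schools. Let $L'$ consist of the $|L|$ students of lowest type, and $H'$ of the others. Let $\Sigma'$ place $L'$ in one school with rule $G^\star$ and $H'$ in one school with rule $G_\star$, and denote the resulting efforts by $e'_L$ and $e'_H$. Empty groups are omitted throughout.

For a group $T$, write $\E_T$ for the average over its students, $\bar\theta_T$ for its average type, and $\bar e_T:=\E_T[e_s]$ for its average effort under $\Sigma$. Using in turn the convexity of $h$, the bounds \eqref{eq:bound}, and the choice of $L'$ and $H'$,
\begin{equation}\label{eq:chain}
\begin{aligned}
h(\bar e_H)&\le\E_H[h(e_s)]\le\bar\theta_H+\bar e_H\le\bar\theta_{H'}+\bar e_H,\\
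h(\bar e_L)&\le\E_L[h(e_s)]\le1-\bar\theta_L-\bar e_L\le1-\bar\theta_{L'}-\bar e_L.
\end{aligned}
\end{equation}
So $\bar e_H\le e'_H$ and $\bar e_L\le e'_L$, by Lemma \ref{lem}(ii). As $w$ is concave and increasing,
\begin{equation}\label{eq:welfare}
\E_T[w(e_s)]\le w(\bar e_T)\le w(e'_T)\qquad\text{for } T=L,H.
\end{equation}
Multiplying by $|T|$ and summing gives $W(\Sigma)\le W(\Sigma')$.

Now let $\Sigma$ be optimal, so that \eqref{eq:welfare} holds with equality. Since $w$ is strictly concave and strictly increasing, $e_s=\bar e_T=e'_T$ for every school in group $T$. By Lemma \ref{lem}(i) applied to $\Sigma'$, the two ends of each line of \eqref{eq:chain} then coincide, so \eqref{eq:chain} consists of equalities.

Equality in the middle step means that \eqref{eq:bound} binds in every school. Hence all strong schools use $G_\star$ and have the same average type $h(e'_H)-e'_H$, and all weak schools use $G^\star$ and have the same average type $1-e'_L-h(e'_L)$. Equality in the last step means that $L$ has the least total type among groups of its size, so no student in $L$ has a higher type than any student in $H$. If a group is empty or $\bar\theta_L=\bar\theta_H$, then $\Sigma$ has a single-tier structure. Otherwise $\bar\theta_L<\bar\theta_H$, the weak schools form the bottom tier, and the strong schools form the top tier.
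\end{proof}

The proof gives slightly more than the statement. Firstly, an optimum exists: once students are ordered by type, $\Sigma'$ is always one of $m+1$ cutoff systems, and the best of these is optimal. Secondly, the assumption $c'''\ge0$ served only to make $h$ convex. It can therefore be weakened to
\[
(1-c')\,c'''+2(c'')^2\ge0\qquad\text{on }[0,e^\circ).
\]

\paragraph{Example.} Let $c'(e)=\gamma\ln(1+e)$ with $\gamma>1/\ln(2-\alpha)$. Then $c'''<0$ everywhere, so this cost lies outside the original model. Yet $\gamma>1$, so $(1-c')c'''+2(c'')^2=\gamma(2\gamma-1+c')/(1+e)^2>0$, and Theorem \ref{thm:main} still holds.

\section{Incentive Compatibility}\label{sec:IC}

Suppose now that students pick their own schools and that the planner can charge fees. For this problem \citet{BV} take a continuum of students, whose types follow an atomless distribution $F$ with support $[0,\alpha]$. A system partitions $(0,\alpha)$ into finitely many measurable schools of positive mass. Sums over students become integrals, and null sets are ignored in the definition of tiers.

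A system is \emph{incentive compatible} if there are school fees under which every type weakly prefers his own school to any other, taking employers' beliefs as given. It is \emph{constrained optimal} if it is incentive compatible and no incentive compatible system has greater welfare.

\begin{theorem}[Bizzotto and Vigier]\label{thm:IC}
The conclusion of Theorem \ref{thm:main} holds for every constrained optimal school system.
\end{theorem}

\begin{proof}
Let $\Sigma$ be constrained optimal, and define $L$, $H$ and $\Sigma'$ as before. Sizes are now masses, and $L'=(0,\tau)$ with $F(\tau)=|L|$. Since
\[
\int_L\theta\,dF-\int_{L'}\theta\,dF=\int_{L\triangle L'}|\theta-\tau|\,dF,
\]
we again have $\bar\theta_{L'}\le\bar\theta_L$, with equality only if $L=L'$ up to a null set. The proof of Theorem \ref{thm:main} thus carries over. It used optimality only through $W(\Sigma)\ge W(\Sigma')$, so it suffices to show that $\Sigma'$ is incentive compatible.

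Type and effort enter the chance of passing in the same way, so a student's payoff in school $s$ is affine in his type with slope $c'(e_s)$. This has two standard consequences.
\begin{enumerate}[(a)]
\item If $e_s>e_{s'}$ in $\Sigma$, then adding the incentive constraints of a type $\theta$ in $s$ and a type $\theta'$ in $s'$ gives $\theta\ge\theta'$. Hence $x_s>x_{s'}$. So no weak school has greater effort than a strong school.
\item Two schools separated by a cutoff are incentive compatible if effort is weakly greater in the upper one: choose fees that make the cutoff type indifferent. A single school is trivially incentive compatible.
\end{enumerate}

Suppose $\Sigma'$ is not incentive compatible. By (b), both groups are non-empty and $e'_L>e'_H$. By (a), $\bar e_L\le\bar e_H\le e'_H$. Now raise the cutoff from $\tau$ toward $\alpha$, keeping the two grading rules. The two average types move continuously, and so do the two efforts, because the left side of \eqref{eq:eq} is jointly continuous and strictly increasing in $e$. Effort in the upper school rises strictly, because its average type does and the left side of \eqref{eq:eq} is strictly decreasing in $\bar\theta$ under $G_\star$.

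Either the two efforts meet at some cutoff in $(\tau,\alpha)$, or the lower school stays ahead until it contains everyone. In both cases we reach a system, incentive compatible by (b), in which all students exert a common effort $e''>e'_H$. For $T=L,H$ we then have $\E_T[w(e_s)]\le w(\bar e_T)<w(e'')$, contradicting the constrained optimality of $\Sigma$.
\end{proof}

By (a), self-selection already forces average effort to be weakly lower in weak schools than in strong ones. So if the two-school system $\Sigma'$ reverses that order, equalizing effort across its two schools still improves on $\Sigma$.

\section{Conclusion}\label{sec:conc}

The two-tier theorem of Bizzotto and Vigier can be traced to one inequality, $h(e)\le\max\{x,1-x\}$. There are at most two tiers because the right side has two linear pieces. Students are pooled within a tier because $h$ is convex and welfare is strictly concave in effort. They are sorted across tiers because one piece rises with ability and the other falls. Finally, the rising piece is attained by lenient grading and the falling piece by tough grading.

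\end{document}
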